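# The current of the exclusion model for mixed ionic conductors at finite repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sandow, Trimper and Mukamel modelled the conductivity minimum of mixed alkali glasses by two species of driven particles which repel each other, and found the current for perfect repulsion. We treat finite repulsion, where the stationary distribution is in general unknown. For the model without overtaking we obtain an explicit current whose error is at most of the order of the contact creation rate, uniformly in all other parameters of the repulsive region. We then find the exact low-temperature current below, at and above the critical density. For the model with overtaking we give, on one line of parameters, the exact current and the critical density for slow overtaking. On this line overtaking limits the depth of the minimum to a factor of two at any finite repulsion.

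## 1. Introduction

When one alkali ion in a glass is gradually replaced by another, the conductivity passes through a minimum which can be several orders of magnitude deep [1]. Explanations have been based on sites which remember their occupant [2], on the trapping of vacancies [3], and on different site energies for the two species [4].

Sandow, Trimper and Mukamel (STM) [5] showed that repulsion between unlike ions produces such a minimum in a driven lattice gas. In their model a hop acquires a factor $\beta$ if it creates a contact between unlike ions and a factor $\alpha$ if it breaks one. They found the current for $\beta=0$, where it vanishes above a critical density $\rho_c$. For $\beta>0$, that is at finite temperature, they simulated the case $\alpha=1$ and supposed that $\alpha$ matters little. With overtaking they could only estimate the critical density. We know of no later exact result for this model.

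Exact currents are usually derived from an explicit stationary distribution, as for zero-range processes [6], interacting lattice gases with special rates [7] and the disordered drop-push process [8]. For more general monotone systems in a random environment, the macroscopic current is known to exist but has no formula [9].

The aim of this paper is to find the current $j$ of the STM model at finite repulsion without knowing the stationary distribution. Without overtaking we prove the following.

* For all $\alpha\ge1$, $0<\beta\le1$, densities and compositions, $j_1\le j\le j_1+20\rho\beta$, with $j_1$ explicit [Eqs. (4.2), (4.8)].
* Near $\rho_c$ the current is $\sqrt\beta$ times an explicit scaling function which does not depend on $\alpha\geq 1$ [Eq. (4.9)].
* Above $\rho_c$, the ratio $j/\beta$ has an explicit limit as $\beta\to0$ and $\alpha\to\infty$ [Eq. (4.12)]. It is smallest at equal concentrations, and it differs from the limit at $\alpha=1$.

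With overtaking and $\alpha=1$ we find the current for all $\beta>0$ [Eq. (4.13)]. We also find the critical density for $\beta=0$ and slow overtaking [Eq. (4.16)].

## 2. The Model

A ring of $L$ sites carries $N=\rho L$ particles and $M=L-N$ holes. A fraction $r\in(0,1)$ of the particles is of type $a$ and the rest of type $b$. Two unlike particles on adjacent sites form a *contact*.

A particle hops to the vacant site on its right with rate $\alpha^k\beta^l$, where $k$ contacts are broken and $l$ are created. In the version with overtaking, two unlike particles separated by at most one hole also exchange places. The rate is $\gamma\alpha^k\beta^l$, where $k$ and $l$ now count contacts with the outer neighbours. These are the rules of Ref. [5]. We write

$$m=\frac{1-\rho}{\rho},\qquad w=r(1-r).$$

Number the gaps between the particles from right to left, and let $g_i$ be the number of holes in gap $i$. A hop moves a hole from gap $i$ to gap $i+1$.

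A gap between unlike particles is called a *trap*, and any other gap is *plain*. An empty trap is a contact. One hole in each nonempty trap is its *resident*. All other holes are *free*, and $h_i$ denotes their number in gap $i$. The hopping rate is

$$c_i(g)=u_i(g_i)\times\begin{cases}\alpha&\text{if gap } i+1 \text{ is a contact},\\ 1&\text{otherwise.}\end{cases}\tag{2.1}$$

Here $u_i(0)=0$, $u_i(1)=\beta$ for a trap, and $u_i=1$ in all other cases. If $Nv$ is the stationary number of hops per unit time, the current is $j=\rho v$.

Without overtaking the cyclic sequence of species, called the frame, is fixed. As in Ref. [5] it is drawn at random. For large $N$ the probability $q_k$ that $k$ given consecutive gaps are traps is

$$q_{2l-1}=2w^l,\qquad q_{2l}=w^l .$$

The fraction of traps is thus $p=2w$. We set $\rho_f=1-\rho-p\rho$, which vanishes at $\rho_c=1/(1+p)$.

A *cluster* is a plain gap followed by a maximal run of $K\ge0$ traps. Let $\langle F\rangle$ be the sum of $F(K)$ over all clusters, divided by $N$. Then $\langle K+1\rangle=1$ and $\langle K\rangle=p$. For $F(0)=0$,

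$$\langle F\rangle=\sum_{k\ge1}(q_k-q_{k+1})\,[F(k)-F(k-1)].\tag{2.2}$$

Let $F$ be nonnegative and convex. Summing by parts and using $q_k\le2^{1-k}p$, with equality at $r=1/2$, gives $\langle F\rangle\le p\sum_K2^{-K-1}F(K)$. In particular

$$\langle K(K-1)^2\rangle\le8p,\qquad\langle K(K+1)\rangle\le4p,\qquad\langle K(K+1)^2\rangle\le20p.\tag{2.3}$$

The limit $L\to\infty$ is taken along typical frames, for which these averages converge. It precedes all other limits, except in the last case of Section 4.2. Statements about $j$ hold for both its upper and its lower limit.

## 3. Bounds on the current

In this section $\gamma=0$, $\alpha\ge1$ and $0<\beta\le1$. We use the sign of the so-called bias terms, an idea which comes from the Markov reward approach to queueing networks [10].

Let $e_i$ denote one hole in gap $i$, and put $g^i=g-e_i+e_{i+1}$. The process is finite and irreducible. Hence the mean number of hops up to time $T$, starting from $g$, is $NvT+\phi(g)+o(1)$ for some function $\phi$. The backward equation gives, for every $g$,

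$$\sum_ic_i(g)\Delta_i(g)=Nv,\qquad\Delta_i(g)=1+\phi(g^i)-\phi(g).\tag{3.1}$$

The essential property is $\Delta_i(g)\ge0$. To see this, start two copies from $g$ and $g^i$, and let them hop together whenever the rates allow. Let $H_k$ and $H'_k$ count the holes which have left gap $k$ in the two copies, with $H'_k=\delta_{ki}$ initially.

Suppose that $H'\ge H$ everywhere and $H'_k=H_k$. Then $g'_k\ge g_k$ and $g'_{k+1}\le g_{k+1}$, so $c_k(g')\ge c_k(g)$ by (2.1). The order $H'\ge H$ is therefore never violated. Since $\Delta_i(g)$ is the long-time limit of the mean of $\sum_k(H'_k-H_k)$, it is nonnegative.

The sum of $\Delta$ along a sequence of hops equals the number of hops plus the change in $\phi$. For example, carrying one extra hole around a configuration $\xi$ of $M-1$ holes gives

$$\sum_i\Delta_i(\xi+e_i)=N.\tag{3.2}$$

More generally, call $J(g,i)\ge0$ a *flow* if inflow equals outflow at every configuration. Then $\sum J\Delta=\sum J$.

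Now choose any weights $\mu(g)\ge0$, and let $Z_M$ be their sum over configurations with $M$ holes. By (3.1),

$$NvZ_M=\sum_{g,i}\mu(g)c_i(g)\Delta_i(g).\tag{3.3}$$

Since $\Delta\ge0$, every flow satisfies

$$J\le\mu c\ \Rightarrow\ NvZ_M\ge\sum J,\qquad\quad J\ge\mu c\ \Rightarrow\ NvZ_M\le\sum J.\tag{3.4}$$

In particular, let $\mu$ be stationary for some other rates $c'$ and take $J=\mu c'$. Then $c'\le c$ implies $v'\le v$, and $c'\ge c$ implies $v'\ge v$. The process with rates $c'$ need not be monotone.

Our weights will be products over blocks of gaps. With weights $y^{|g|}\mu(g)$ and an unrestricted number of holes $|g|$, the blocks are independent. Let $m_\mu(y)$ be the resulting mean number of holes per gap, an increasing function of $y$. Then

$$Z_{M-1}/Z_M\to y,\qquad\text{where } m_\mu(y)=m.\tag{3.5}$$

This is the usual equivalence of ensembles. Choose $y$ so that the mean of $|g|$ is $M$. The ratio then equals $y\,P(|g|=M-1)/P(|g|=M)$.

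In each application below, the third moments of the block occupations sum to $O(N)$, which gives the central limit theorem. In addition, a positive fraction of the blocks are plain gaps with a geometric distribution. This bounds the modulus of the characteristic function of $|g|$ by $e^{-{\rm const}\,N\vartheta^2}$ for $|\vartheta|\le\pi$. Fourier inversion then shows that the ratio of probabilities tends to one.

## 4. Exact results

### 4.1 The model without overtaking

*The case $\alpha=1$.* Here (2.1) is an inhomogeneous zero-range process, and the standard solution [6] applies. Let $C(g)$ be the number of contacts and put $\mu=\beta^C$. Then $\mu(g)c_i(g)=\mu(g-e_i)$ whenever $g_i\ge1$. Thus $\mu c$ is a superposition of the loops in (3.2), so $\mu$ is stationary and $v=Z_{M-1}/Z_M$.

The generating function of $Z_M$ is $(1-y)^{-N}\kappa(y)^{pN}$, with $\kappa(y)=\beta+(1-\beta)y$. By (3.5), $v$ tends to the root $z\in(0,1)$ of

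$$m=\frac z{1-z}+p\,\frac{(1-\beta)z}{\kappa(z)}.\tag{4.1}$$

With $D=(1-\beta)\rho_f-\beta$, this reads

$$(1-\beta)(1-p\rho)z^2-Dz-\beta(1-\rho)=0 .$$

The current is therefore

$$j_1=\rho z=\frac{2\beta\rho(1-\rho)}{\sqrt{D^2+4\beta(1-\beta)(1-\rho)(1-p\rho)}-D}.\tag{4.2}$$

For $\beta<1$ the right side of (4.1) increases with $z$ and with $p$. Hence $j_1$ has its only minimum at $r=1/2$.

The comparison following (3.4) gives $j\ge j_1$ for $\alpha\ge1$. It also gives $\alpha j_1\le j\le j_1$ for $0<\alpha<1$.

*The case $\alpha>1$.* We need an upper bound which stays sharp however large $\alpha$ is. We therefore put all the weight on configurations in which no hop of rate $\alpha$ or $\alpha\beta$ is possible.

Number the gaps of a cluster $0,1,\dots,K$, with gap $0$ plain. Call the cluster *settled* if its contacts are the traps $1,\dots,\ell$ for some $\ell\ge0$, and gap $0$ is empty when $\ell\ge1$. No hole can then hop into a contact.

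Let $f$ be the first gap containing a free hole, with $f=K+1$ if there is none. Let $|h|$ be the number of free holes in the cluster. Give unsettled clusters the weight zero, and settled clusters the weight

$$W=x^{|h|}\prod_{l=1}^{\ell}\beta(f-l),\qquad x=\frac1{1+\beta K(K+1)/2}.\tag{4.3}$$

Let $\mu$ be the product of these weights.

Consider a hop out of gap $k$ in a settled configuration $g$. We assign to it a source $i\le k$ in the same cluster.

* **(A)** If a free hole hops (rate $1$), then $i=k$.
* **(B)** If a lone resident hops (rate $\beta$) and some gap before $k$ contains a free hole, then $i$ is the last such gap.
* **(C)** If a lone resident hops and there is no such gap, then $i=\ell+1$.

In each case $\xi=g-e_i$ is settled. Compare two sequences of hops from $g$. The first carries one hole from $i$ to $k+1$. The second makes the hop out of $k$ and then carries a hole from $i$ to $k$. They have the same length and the same end point, so $\Delta\ge0$ gives

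$$\Delta_k(g)\le\sum_{n=i}^k\Delta_n(\xi+e_n).\tag{4.4}$$

We insert (4.4) into (3.3) and collect the coefficient of $\Delta_n(\xi+e_n)$, in units of $\mu(\xi)$. In this calculation $\ell$ and $f$ refer to $\xi$.

A free hole can be added to gap $i$ if $i>\ell$ or $\ell=0$. This multiplies the weight by $xR_i$, where

$$R_i=\prod_{l=1}^\ell\frac{\min(i,f)-l}{f-l}\le1$$

is nondecreasing in $i$. The three types contribute as follows.

* Type (A) contributes $xR_n$.
* Type (B) contributes at most $\beta xR_n$ for each of at most $K(K+1)/2$ pairs $i<k$. By the choice of $x$, types (A) and (B) together give at most $R_n$. Both are absent if $\ell\ge1$ and $n\le\ell$.
* Type (C) contributes only if $1\le\ell\le n<f$. Here $g=\xi+e_\ell$ has relative weight $1/[\beta(f-\ell)]$, and $k$ runs from $n$ to $f-1$. The contribution is $(f-n)/(f-\ell)$.

For $1\le\ell<n<f$, the last factor of $R_n$ shows that $R_n\le(n-\ell)/(f-\ell)$. The total coefficient is therefore at most one in all cases. By (3.2),

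$$v\le Z_{M-1}/Z_M\tag{4.5}$$

for every ring size and every $\alpha\ge1$.

It remains to estimate $m_\mu(y)$. A cluster contains $K-\ell+|h|$ holes. Put $t=\beta/y$, $u=xy$ and $B=\max(f-1,0)$. Its states then have probabilities proportional to

$$u^{|h|}\;t^\ell\,\frac{B!}{(B-\ell)!},\qquad0\le\ell\le B.\tag{4.6}$$

Given $f$, the occupations $h_k$ beyond $f$, and $h_f-1$, are independent and geometric. The moment condition for (3.5) therefore holds.

Given $h$, Eq. (4.6) says that $P(\ell+1)=t(B-\ell)P(\ell)$. Summing this relation, first as it stands and then with the factor $\ell+1$, gives $P(\ell\ge1)\le tK$ and

$$E\ell=t\,E[(\ell+1)(B-\ell)]\le t\,E[K+\ell(K-1-\ell)]\le tK+\tfrac14t^2K(K-1)^2.$$

Given $\ell=0$, the $K+1$ variables $h_k$ are independent and geometric with parameter $u$. Using $tu\le\beta$ and $y-u\le y\beta K(K+1)/2$, we get

$$E|h|\ge(1-tK)\frac{(K+1)u}{1-u}\ge\frac{(K+1)y}{1-y}-\frac{\beta yK(K+1)^2}{2(1-y)^2}-\frac{\beta K(K+1)}{1-y}.$$

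Summing over clusters with (2.3) and $p\le1/2$ yields

$$m_\mu(y)\ge p(1-t-2t^2)+\frac y{1-y}-\frac{5\beta}{(1-y)^2}.\tag{4.7}$$

On the other hand, (4.1) and $\kappa(z)\le z+\beta$ imply

$$m\le p\Big(1-\frac\beta{z+\beta}\Big)+\frac z{1-z}.$$

Suppose that $z+20\beta<1$, and take $y=z+10\beta$. Then $1-y>(1-z)/2$, and

$$\frac\beta{z+\beta}-t\ge9t^2,\qquad\frac y{1-y}-\frac z{1-z}=\frac{10\beta}{(1-y)(1-z)}>\frac{5\beta}{(1-y)^2}.$$

Hence $m_\mu(y)>m$, and $v\le y$ follows from (3.5) and (4.5). If instead $z+20\beta\ge1$, we use $v\le1$. This holds because $v$ is also the mean rate of hops into any plain gap. We have proved

$$\boxed{\,j_1\le j\le j_1+20\rho\beta\,}\qquad\text{for all }\alpha\ge1,\ 0<\beta\le1,\ \rho,\ r.\tag{4.8}$$

The constant has not been optimized.

*The case $\beta\to0$, at and below the critical density.* For fixed $\rho<\rho_c$, Eqs. (4.2) and (4.8) give $j=\rho\rho_f/(1-p\rho)+O(\beta)$. The leading term is the current of Ref. [5].

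In the critical region put $\rho_f=X\sqrt\beta$. The error in (4.8) is then negligible. Since $1-p\rho_c=\rho_c$, the quadratic equation for $z$ gives

$$\boxed{\ \lim_{\beta\to0}\frac j{\sqrt\beta}=\frac{X+\sqrt{X^2+4\rho_c(1-\rho_c)}}2\ }\tag{4.9}$$

uniformly in $\alpha\ge1$. For example, $j\simeq\sqrt{2\beta}/3$ at $r=1/2$ and $\rho=2/3$. In these two regimes $\alpha$ is indeed irrelevant, as STM supposed.

*The case $\beta\to0$, above the critical density.* Now $m<p$ and $j_1\simeq\beta\rho m/(p-m)$. Equation (4.8) fixes the order of $j$, but not the coefficient.

For activated rates $\alpha=e^{E_1/k_BT}$ and $\beta=e^{-E_2/k_BT}$ with $E_1,E_2>0$, low temperature means $\beta\to0$ and $\alpha\to\infty$. We find the coefficient in this limit by matching two bounds. Let

$$\varepsilon_K(s)=\frac{\sum_{n=0}^Kn\,s^n/n!}{\sum_{n=0}^Ks^n/n!}$$

be the mean occupation of an Erlang loss system with $K$ servers. It increases from $0$ to $K$ with $s$. Hence there is a unique $s_*$ with

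$$\langle\varepsilon_K(s_*)\rangle=m.\tag{4.10}$$

Such truncated weights are familiar from the drop-push process [8].

For the upper bound, set $y=\beta s$ in (4.6) and let $\beta\to0$. For each $K$ the free holes disappear, and the number $n=K-\ell$ of residents has weight $s^n/n!$. Dominated convergence gives $m_\mu(\beta s)\to\langle\varepsilon_K(s)\rangle$. Thus $\limsup v/\beta\le s_*$, for any $\alpha\ge1$.

For the lower bound we construct a flow. Divide all rates by $\beta$. The hop of a lone resident into a gap which is not a contact then has rate $1$, and we call it *slow*. All other hops have rate at least $A=\min(\alpha,1/\beta)$. Assume $A\ge3$ and put $\delta=\sqrt{3/A}$.

Give each plain gap the weight $\delta^{g_i}$. In a run of $K\ge1$ traps, let $\zeta_n$ be the state with one hole in each of the last $n$ traps and no other holes. Give a state $\zeta$ of the run the weight

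$$W(\zeta)=U(\zeta)+V(\zeta),\qquad V(\zeta)=\delta^{1+|h|},\tag{4.11}$$

where $U(\zeta_n)=1/n!$ for $0\le n\le K$, and $U=0$ otherwise. Let $\mu$ be the product of all these weights.

For each $\xi$ with $M-1$ holes, send an extra hole around the ring with intensity $\mu(\xi)$. At each run it takes the *direct* route with probability $V/W$, and the *special* route with probability $U/W$.

On the direct route it simply hops through. The special route starts from some $\zeta_n$. For $n=K$ it also consists of hopping through. For $n<K$ it has three stages:

1. The hole advances to the last contact, which produces $\zeta_{n+1}$.
2. One of the $n+1$ residents, chosen uniformly, makes a slow hop and continues as a free hole to the next plain gap.
3. The residents behind the vacated trap advance one step each, nearest first. This restores $\zeta_n$.

Every route takes $K+1$ hops from one plain gap to the next and leaves $\xi$ unchanged. We thus have a flow with $\sum J=NZ_{M-1}$.

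We check that $J\le\mu c$. A hop out of a plain gap carries the flow $\mu(g)/\delta\le A\mu(g)$. For a hop out of a trap whose run is in the state $\zeta$, we divide by the weight of the rest of the configuration. There are three cases.

* **A slow hop.** Direct routes contribute $V(\zeta)$. Special routes contribute only at $\zeta=\zeta_{n+1}$, where they give $U(\zeta_n)/(n+1)=U(\zeta)$. The total is at most $W(\zeta)$.
* **The hop of a free hole.** Direct routes contribute $V(\zeta)/\delta\le AV(\zeta)$. Special routes contribute only if $|h|=1$, and then at most $1$. In that case the total is at most $\delta+1\le3=AV(\zeta)$.
* **The hop of a lone resident into a contact.** Direct routes contribute $V(\zeta)$. Special routes contribute only if $|h|=0$. Stage 1 then gives at most $1$. Stage 3 gives at most $1/\delta$, because the extra hole sits in the next plain gap. In that case the total is at most $\delta+1+1/\delta\le3/\delta=AV(\zeta)$.

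By (3.4), $v/\beta\ge Z_{M-1}/Z_M$ with these weights. At fugacity $s<1/\delta$, the generating function of a run is

$$\sum_{n=0}^K\frac{s^n}{n!}+\delta\Big(1+\frac s{1-\delta s}\Big)^K .$$

Its mean occupation is at most $K/(1-\delta s)$, and tends to $\varepsilon_K(s)$ as $\delta\to0$. The mean occupation of a plain gap tends to zero. Hence $m_\mu(s)\to\langle\varepsilon_K(s)\rangle$ again, and the two bounds meet:

$$\boxed{\ \lim_{\beta\to0,\ \alpha\to\infty}\frac j\beta=\rho\,s_*\ }\qquad(\rho>\rho_c).\tag{4.12}$$

The two limits may be taken at any relative speed.

To locate the minimum, apply (2.2) to (4.10). The increments $\varepsilon_k-\varepsilon_{k-1}$ are positive. The coefficients $q_k-q_{k+1}$ equal $w^l$ for $k=2l-1$ and $w^l(1-2w)$ for $k=2l$. All of them increase with $w$ on $[0,1/4]$. Therefore $s_*$ decreases with $w$, and is smallest at $r=1/2$.

For $m\to0$ one finds $s_*\simeq m/w$, whereas the coefficient at $\alpha=1$ is $m/(p-m)\simeq m/(2w)$. At high density, $\alpha$ thus changes the current by a factor approaching two. This also shows that the order $\beta$ of the error in (4.8) cannot be improved.

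### 4.2 The model with overtaking

In this section $\gamma>0$ and $\alpha=1$.

*The case $0<\beta\le1$.* Hopping preserves the weight $\beta^C$ on each frame, and the exchanges satisfy detailed balance with respect to it. The process is irreducible, so $\beta^C$ is the stationary weight for every $\gamma$. Exchanges carry no total current. Thus $j$ is the average of (4.2) over the trap fraction $p$, which now fluctuates.

Divide the $a$-particles and the $b$-particles into $pN/2$ blocks each. This shows that the number of frames is $e^{NS(p)+o(N)}$, where

$$S(p)=r\,\mathcal H\Big(\frac p{2r}\Big)+(1-r)\,\mathcal H\Big(\frac p{2(1-r)}\Big)$$

and $\mathcal H(x)=-x\ln x-(1-x)\ln(1-x)$. The gaps contribute $e^{NG(p)+o(N)}$, where

$$G(p)=\min_{0<y<1}\,[\,p\ln\kappa(y)-\ln(1-y)-m\ln y\,].$$

The minimum is attained at the root $z$ of (4.1).

The function $S$ is strictly concave, and $G$ is concave as a minimum of linear functions. Hence $p$ concentrates at the unique solution of $S'(p)+\ln\kappa(z)=0$, which is

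$$p^2=\kappa^2(4w-2p+p^2).$$

Solving for $p$ and inserting the result into (4.1) gives

$$\boxed{\ j=\rho z,\qquad m=\frac z{1-z}+\frac{4w(1-\beta)z}{\kappa+\sqrt{\kappa^2+4w(1-\kappa^2)}}\ }\tag{4.13}$$

with $\kappa=\beta+(1-\beta)z$. Since $p$ increases with $\kappa$ and with $w$, the root is unique. For $\beta<1$ the current is smallest at $r=1/2$.

The square root in (4.13) is at least $2\sqrt w$, and $2\sqrt w\le1$. Therefore $m\le z/(1-z)+z\le2z/(1-z)$, which means

$$j\ge\frac{\rho(1-\rho)}{1+\rho}.\tag{4.14}$$

The pure system has $j=\rho(1-\rho)$. The minimum is thus less than a factor of two deep, however small $\beta$ and $\gamma$ are.

At $\beta=0$ the same calculation gives the current in the uniform distribution on configurations without contacts. This is the conducting branch of Ref. [5].

*The case $\beta=0$.* Here the system can freeze, and the outcome depends on the initial state. We take random initial conditions, and let $\gamma\to0$ before $L\to\infty$.

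As long as there are at least $M$ traps, hopping ends in a finite time with every hole resident. For $\gamma\to0$ this happens before the next exchange. All plain gaps are then empty, so an exchange next to a plain gap would create a contact and is forbidden. Only the exchanges $abab\to aabb$ and $baba\to bbaa$ remain. Each has rate $\gamma$, wherever the holes are.

These are the moves of the constrained zero-temperature Kawasaki chain, which was solved in Refs. [11,12]. We recall the solution. Each move turns the outer two of three consecutive traps into plain gaps. In the time $\tau$, measured in units of $1/\gamma$, the probabilities $q_k(\tau)$ obey

$$\dot q_1=-2q_3,\qquad\dot q_k=-(k-2)q_k-2q_{k+1}-2q_{k+2}\quad(k\ge2).$$

With the initial values of Section 2, the solution for $k\ge2$ is

$$q_k(\tau)=\sum_{\lambda=\pm\sqrt w}\frac{1+2\lambda}2\,\lambda^k\exp\!\big[-(k-2)\tau-2\lambda(1-e^{-\tau})-w(1-e^{-2\tau})\big].$$

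The final fraction of traps is therefore

$$\theta=2w-2w^{3/2}\int_0^1e^{-wx(2-x)}\big[2\sqrt w\cosh(2\sqrt w\,x)-\sinh(2\sqrt w\,x)\big]\,dx.\tag{4.15}$$

Different runs evolve independently, so the final number of traps is $\theta N+o(N)$ with probability tending to one.

If $m<\theta$, the process ends with all holes resident and no allowed exchange. The current vanishes.

If $m>\theta$, the number of traps is eventually below $M$. The free holes then fill all contacts, and none is created again. Among configurations without contacts every exchange is reversible, and hopping can place the free holes in any gaps. The remaining Kawasaki moves are still possible, so a frame with at least three free holes can be reached.

Three free holes suffice to carry a $b$-particle through the adjacent block of $a$-particles. The first exchange uses at most two of them. Each later exchange needs at most one, and returns it. The completed passage does not increase the number of traps. Repeating it removes the $b$-blocks one at a time, until the species are segregated.

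All configurations with no contacts and at least three free holes therefore belong to one closed communicating class, and the system is in this class. The uniform distribution on it is stationary. The omitted configurations have exponentially small weight, because $S+G$ has its maximum at $p<m$. The current is thus given by (4.13) with $\beta=0$.

The critical density for slow overtaking is consequently

$$\boxed{\ \rho_c^{\rm ov}(r)=\frac1{1+\theta}\ }\tag{4.16}$$

By (4.14), the current jumps to zero there.

At $r=1/2$ one has $\theta\simeq0.363$ and $\rho_c^{\rm ov}\simeq0.734$. For small $w$, $\theta=2w-2w^2+O(w^3)$. The estimate of Ref. [5] has $-4w^2$ as its second term, and gives $0.8$ at $r=1/2$. The second-order terms differ because a sequence $ababa$ offers two exchanges, of which only one can take place.

## 5. Conclusion

The current of the STM model without overtaking has been determined to within $20\rho\beta$ throughout the repulsive region. At low temperature it is of order $1$, $\sqrt\beta$ and $\beta$ below, at and above the critical density, and the leading term is explicit in each regime. The parameter $\alpha$ affects the leading term only above $\rho_c$. For $\alpha=1$ and finite repulsion, the deep minimum requires single-file motion, since any overtaking reduces its depth to less than a factor of two.

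The bounds extend to other choices of rates. Suppose that the hops which break a contact are given arbitrary bounded rates, not smaller than their values at $\alpha=1$. All rates then lie between those for $\alpha=1$ and those for some large $\alpha$. By the comparison in Section 3, Eqs. (4.8) and (4.9) still hold.

Some questions remain open. For fixed $1<\alpha<\infty$ and $\rho>\rho_c$, we have only confined the coefficient of $\beta$ between $\rho m/(p-m)$ and $\rho s_*$. For $\alpha<1$ we know the current only to within a factor $\alpha$. The results with overtaking are restricted to $\alpha=1$, and (4.16) need not hold if $L\to\infty$ is taken at fixed $\gamma$.
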